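\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathscr{V}}

\title[Calabi--Yau variations with real multiplication by twisting]{Hermitian variations of Hodge structure of Calabi--Yau type with real multiplication, by a quadratic twist}
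\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Friedman and Laza: every totally real field is the generic endomorphism algebra of a Hermitian $\Q$-variation of Hodge structure of Calabi--Yau threefold type whose Calabi--Yau factor over $\R$ belongs to $\SO^*(12)$. The group and its half spin representation are obtained together from the $\Q$-group $\Spin(2,10)$, by twisting with one explicit matrix. The rationality of the representation is then automatic.
\end{abstract}

\maketitle

\section*{Introduction}

A variation of Hodge structure (VHS) is of \textsl{Calabi--Yau (CY) threefold type} if it is effective of weight three with $h^{3,0}=1$. It is \textsl{Hermitian} if it is an equivariant VHS over a Hermitian symmetric domain. Gross \cite{Gross} attached a canonical real VHS of CY type to every irreducible tube domain. For the domain $\mathrm{II}_6$ of the group $\SO^*(12)$, it has weight three and is given by a half spin representation. Friedman and Laza showed in \cite[Theorem 3.18]{FL1} that $\mathrm{I}_{3,3}$ and $\mathrm{II}_6$ are the only primitive weight three cases in which a totally real field other than $\Q$ can be the generic endomorphism algebra. They realized all totally real fields for $\mathrm{I}_{3,3}$ in \cite{FL1}, and for $\mathrm{II}_6$ in \cite{FL2}. The purpose of this note is to give a simpler proof of the latter result:

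\begin{mainthm}[Friedman--Laza]\label{thm1}
For every totally real field $E_0$, of degree $d$, there are an almost simple $\Q$-group $G$ and an irreducible Hodge representation $\rho\colon G\to\GL(V)$ of weight three, giving a Hermitian VHS $\calV$ with the following properties. The generic endomorphism algebra of $\calV$ is $E_0$, and $\calV_\R=\calV_1\oplus\dots\oplus\calV_d$. The summand $\calV_1$ comes from a half spin representation of the spin double cover of $\SO^*(12)$. Each of the others comes, up to a Tate twist, from a half spin representation of the spin double cover of $\SO(2,10)$.
\end{mainthm}

\begin{remark*}
The proof shows that $\calV_1$ is the canonical VHS over $\mathrm{II}_6$, with Hodge numbers $(1,15,15,1)$, that the other summands have Hodge numbers $(0,16,16,0)$, and that the generic Hodge group is $\rho(G)$.
\end{remark*}

As in \cite{FL2}, the pair $(G,V)$ is the restriction of scalars of a pair over $E_0$:

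\begin{mainthm}[Friedman--Laza]\label{thm2}
Let $\sigma_1,\dots,\sigma_d$ be the real embeddings of a totally real field $E_0$. There are a geometrically almost simple $E_0$-group $G_1$ and a representation $\rho_1\colon G_1\to \GL(V_1)$ over $E_0$ for which the following hold, where $G_{i,\R}$ denotes $G_1\otimes_{E_0,\sigma_i}\R$.
\begin{enumerate}
\item[\rm(i)] Over $\Cee$, the pair $(G_1,V_1)$ becomes $\Spin(12)$ with its half spin representation $S^+$.
\item[\rm(ii)] $G_{1,\R}$ is the spin double cover of $\SO^*(12)$.
\item[\rm(iii)] For $i>1$, $G_{i,\R}$ is the spin double cover of $\SO(2,10)$.
\end{enumerate}
\end{mainthm}

In \cite{FL2}, the group is built first, from a bilinear and a Hermitian form over a CM extension of $E_0$. The main work is then to descend $S^+$ to $E_0$, by showing that a corrected Hodge $\star$-operator commutes with the group and has a suitable square. Theorem~\ref{thm2} can also be approached through algebras with involution. Garibaldi and Qu\'eguiner-Mathieu \cite{GQ}, and later Qu\'eguiner-Mathieu and Tignol \cite[Theorem 1.3]{QT}, describe all groups of type $D_6$ with a rational half spin representation. There rationality rests on computing the Brauer class of the Clifford algebra of an involution, through discriminant algebras or Tao's formula \cite{Tao}.

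In the proof given here there is no obstruction to compute. We start with $\Spin(2,10)$ over $\Q$, where $S^+$ is visibly rational. The standard complex structure on $\Q^{12}$ lifts to a rational element $\tau$ of this group, and $\tau^2$ is the identity on $S^+$. So, for any quadratic extension $K/E_0$, the equations
$$\bar g=\tau g\tau^{-1},\qquad \bar x=\tau x$$
define an $E_0$-group and a representation of it over $E_0$. At a real place which splits in $K$ nothing has changed, and at one which becomes complex the first equation is the definition of $\SO^*(12)$. Thus it suffices to choose $K$ complex over $\sigma_1$ only. The same $\tau$ is the ratio of the Weil operators at the two kinds of places, so that one formula gives the polarization at all of them.

The ingredients are classical: the spin matrices of Brauer and Weyl \cite{BW}, the periodicity of Clifford algebras, twisting by a cocycle \cite[III, \S1]{Serre}, and the Kuga--Satake complex structure and polarization (see \cite[\S5]{vG}). Over $\R$, our twist is the familiar duality between the symmetric pairs $(\mathfrak{so}(2,10),\mathfrak u(1,5))$ and $(\mathfrak{so}^*(12),\mathfrak u(1,5))$ of Berger's list \cite{Berger}. Selecting the real forms by the signs of one element of $E_0$ is already done in \cite{FL2}. What we add is the observation that this duality can be carried out rationally on $S^+$ itself.

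The note is organized as follows. Section 1 introduces $\tau$, Section 2 proves Theorem~\ref{thm2}, and Section 3 proves Theorem~\ref{thm1}. We use only basic facts on spin groups, Galois descent, and Deligne's standard criterion for a Hermitian VHS. Section 4 is an independent supplement, not needed for either theorem, which reproves the general rationality criterion of \cite{FL2}.

\section{Preliminaries}

\begin{lemma}\label{gamma}
There are pairwise anticommuting orthogonal matrices $e_1,\dots,e_{12}$ in $\mathbb M_{64}(\Q)$ with $e_1^2=e_2^2=-1$ and $e_3^2=\dots=e_{12}^2=1$.
\end{lemma}

\begin{proof}
The twelve Kronecker products
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&\pm1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(6-j)},\qquad 1\le j\le 6,$$
are orthogonal and anticommute. Six have square $1$ and six have square $-1$. Let $p$ be the product of four of the latter. Then $p^2=1$, and $p$ anticommutes with these four and commutes with the other eight. Multiplying each of the four by $p$ therefore changes its square to $1$ and preserves all the anticommutation relations.
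\end{proof}

Let $U$ be the $\Q$-span of the $e_a$, with the quadratic form $v\mapsto v^2$ of signature $(10,2)$. Its Clifford algebra is simple of dimension $2^{12}$, so it equals $\mathbb M_{64}(\Q)$. Let $g\mapsto g^*$ be the anti-automorphism which is the identity on $U$. We recall some standard facts, for which see \cite[\S20]{FH}. The $\Q$-group
$$\Spin(U)=\{g\text{ even}: g^*g=1,\ gUg^{-1}=U\}$$
is connected and geometrically almost simple, and conjugation on $U$ makes it a double cover of $\SO(U)$. Its Lie algebra is spanned by the $e_ae_b$, $a<b$, and is isomorphic to $\bigwedge^2U$. Note that $\SO(U)_\R\cong\SO(2,10)$.

For $1\le j\le 6$, put $f_j=e_{2j-1}e_{2j}$. The $f_j$ commute, $f_j^2=-1$, and $f_j^*=-f_j$. They span a Cartan subalgebra: $\exp(\theta f_j)=\cos\theta+f_j\sin\theta$ rotates the plane of $e_{2j-1},e_{2j}$ through $\pm2\theta$ and fixes the other $e_a$. For $\epsilon\in\{\pm1\}^6$, let $S_\epsilon\subseteq\Cee^{64}$ be the weight space on which each $f_j$ acts by $\epsilon_j\sqrt{-1}$. Multiplication by $e_{2j}$ changes the sign of $\epsilon_j$ alone, so all the $S_\epsilon$ are lines. The element
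$$\omega=-f_1\cdots f_6=-e_1\cdots e_{12}$$
commutes with $\Spin(U)$ and acts on $S_\epsilon$ by $\epsilon_1\cdots\epsilon_6$. Hence
$$S=\{x\in\Q^{64}:\omega x=x\}$$
is a representation of $\Spin(U)$ over $\Q$, whose weights are the $\frac12\epsilon$ with an even number of minus signs. In other words, $S_\Cee$ is the half spin representation $S^+$.

\begin{lemma}\label{tau}
The matrix
$$\tau=\tfrac18(1-f_1)(1+f_2)(1+f_3)\cdots(1+f_6)$$
lies in $\Spin(U)(\Q)$ and satisfies $\tau^2=\omega$. Its image $T\in\SO(U)$ is given by $Te_{2j-1}=-e_{2j}$ and $Te_{2j}=e_{2j-1}$.
\end{lemma}

\begin{proof}
Let $t_j=1\pm f_j$ be the $j$th factor. It commutes with $e_a$ for $a\ne 2j-1,2j$, and
$$t_je_{2j-1}=e_{2j-1}-e_{2j}=-e_{2j}t_j,\qquad t_je_{2j}=e_{2j-1}+e_{2j}=e_{2j-1}t_j.$$
Since $t_j^*t_j=2$, we have $\tau^*\tau=2^6/8^2=1$, and the displayed relations say that conjugation by $\tau$ induces $T$ on $U$. Finally, $(1\pm f_j)^2=\pm2f_j$ gives $\tau^2=\omega$.
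\end{proof}

\section{Construction of the group and its representation}

Since $E_0$ is dense in $E_0\otimes_\Q\R=\R^d$, there is a $\delta\in E_0$ which is positive at $\sigma_1$ and negative at $\sigma_2,\dots,\sigma_d$. Let $K$ be the field $E_0(\sqrt{-\delta})$. A bar denotes the nontrivial automorphism of $K/E_0$, applied entry by entry to vectors and matrices.

\begin{definition}\label{twist}
With $R$ running over commutative $E_0$-algebras, set
\begin{align*}
G_1(R)&=\{g\in\Spin(U)(K\otimes_{E_0}R):\bar g=\tau g\tau^{-1}\},\\
V_1&=\{x\in S\otimes_\Q K:\bar x=\tau x\}.
\end{align*}
We write $V_{i,\R}=V_1\otimes_{E_0,\sigma_i}\R$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{tau}, $\tau$ is rational, and $\tau^2$ is central in $\Spin(U)$ and trivial on $S$. Hence $g\mapsto\tau^{-1}\bar g\tau$ and $x\mapsto\tau^{-1}\bar x$ are semilinear involutions of $\Spin(U)_K$ and $S_K$. By Galois descent, their fixed points $G_1$ and $V_1$ are $E_0$-forms of $\Spin(U)_K$ and $S_K$. The group $G_1$ acts on $V_1$, because
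$$\overline{gx}=(\tau g\tau^{-1})(\tau x)=\tau(gx).$$
This defines $\rho_1$ and proves (i).

If $i>1$, then $K\otimes_{E_0,\sigma_i}\R=\R\times\R$, and the bar exchanges the factors. Thus $G_{i,\R}$ consists of the pairs $(g,\tau g\tau^{-1})$, and $V_{i,\R}$ of the pairs $(x,\tau x)$. The first projection gives
\begin{equation}\label{split}
G_{i,\R}=\Spin(U)_\R,\qquad V_{i,\R}=S_\R\qquad(i>1),
\end{equation}
which proves (iii).

For $i=1$ we have $K\otimes_{E_0,\sigma_1}\R=\Cee$, the bar is complex conjugation, and
\begin{equation}\label{nonsplit}
G_{1,\R}(\R)=\{g\in\Spin(U)(\Cee):\bar g=\tau g\tau^{-1}\},\quad V_{1,\R}=\{x\in S_\Cee:\bar x=\tau x\}.
\end{equation}
So $G_{1,\R}$ is the spin double cover of the real form of $\SO(U)_\Cee$ given by $\bar g=TgT^{-1}$. As $T^2=-1$, this equation says that $g$ commutes with the conjugate linear map $J(v)=T\bar v$. The vectors
$$u_1=\sqrt{-1}\,e_1,\qquad u_2=-\sqrt{-1}\,e_2,\qquad u_a=e_a\quad(a\ge3)$$
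form an orthonormal basis of $U_\Cee$, with $Ju_{2j-1}=-u_{2j}$ and $Ju_{2j}=u_{2j-1}$. In this basis the real form is $\{g\in\SO(12,\Cee):g\Omega=\Omega\bar g\}$, where $\Omega$ has six diagonal blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Up to the order of the basis, this is the definition of $\SO^*(12)$ \cite[Ch.~X, \S2]{Helgason}. This proves (ii).
\end{proof}

\section{Construction of the variation of Hodge structure}

Put $G=\Res_{E_0/\Q}G_1$, and let $\rho$ be its representation on $V=\Res_{E_0/\Q}V_1$. Then $G_\R=\prod_iG_{i,\R}$ and $V_\R=\bigoplus_iV_{i,\R}$. The kernel of $\rho$ is finite. The group $G$ is almost simple over $\Q$, since the Galois group permutes its $d$ geometric factors transitively.

We use the following form of Deligne's criterion \cite[1.1.14--1.1.17]{Deligne}, valid for any representation with finite kernel of a connected semisimple $\Q$-group. Let $Q_V$ be a $G$-invariant alternating form on $V$, and let $\varphi\colon \mathrm U(1)\to G(\R)$ be a homomorphism of Lie groups such that:
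\begin{enumerate}
\item[(a)] the weights of $\varphi$ on $V_\Cee$ lie in $\{\pm1,\pm3\}$;
\item[(b)] the weights of $\varphi$ on $\Lie G_\Cee$ lie in $\{0,\pm2\}$;
\item[(c)] $Q_V(\varphi(\sqrt{-1})x,x)>0$ for all nonzero $x\in V_\R$.
\end{enumerate}
For $p+q=3$, let $V^{p,q}$ be the space of weight $p-q$. Conditions (a) and (c) say that this is a Hodge structure polarized by $Q_V$, so that $\rho$ is a Hodge representation. The criterion states that, given (b), the $G(\R)^0$-conjugacy class $\calD$ of $\varphi$ is a Hermitian symmetric domain, namely the symmetric space of $G(\R)^0$, and that the Hodge structures defined by its points form a polarized VHS $\calV$.

\begin{lemma}\label{pol}
The form $Q(x,y)={}^tx f_1y$ is alternating and $\Spin(U)$-invariant, and $Q(f_1\bar x,x)>0$ for all nonzero $x\in\Cee^{64}$.
\end{lemma}

\begin{proof}
We have ${}^tf_1=f_1^{-1}=-f_1$, so $Q$ is alternating and $Q(f_1\bar x,x)={}^t\bar xx$. Also ${}^te_a=e_a^{-1}=f_1e_af_1^{-1}$ for all $a$, so ${}^tg=f_1g^*f_1^{-1}$ for every matrix $g$. If $g^*g=1$, then ${}^tgf_1g=f_1$.
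\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $x,y\in V_1$ we have $\overline{Q(x,y)}=Q(\tau x,\tau y)=Q(x,y)$. Thus $Q$ is $E_0$-valued on $V_1$, and we take $Q_V=\Tr_{E_0/\Q}\circ Q$. Under \eqref{split} and \eqref{nonsplit}, $Q_V$ becomes the orthogonal sum of the restrictions of $Q$ to the real subspaces $V_{i,\R}\subseteq S_\Cee$. Define $\varphi=(\varphi_1,\dots,\varphi_d)$ by
$$\varphi_1(e^{\sqrt{-1}\theta})=\prod_{j=1}^6\exp(\theta f_j/2),\qquad \varphi_i(e^{\sqrt{-1}\theta})=\exp(\theta f_1)\quad(i>1).$$
The map $\varphi_1$ is well defined because the product equals $(-1)^6=1$ at $\theta=2\pi$. Its values are real matrices commuting with $\tau$, so they lie in $G_{1,\R}(\R)$.

On the line $S_\epsilon$, the weight of $\varphi_1$ is $\frac12\sum_j\epsilon_j$. As $\epsilon$ has $0$, $2$, $4$ or $6$ minus signs, we get the weights $3,1,-1,-3$ with multiplicities $1,15,15,1$. For $i>1$, the weight of $\varphi_i$ on $S_\epsilon$ is $\epsilon_1$, so $1$ and $-1$ each occur $16$ times. This proves (a).

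On $U_\Cee$, the weights of $\varphi_1$ are $\pm1$, and those of $\varphi_i$, $i>1$, are $2,-2,0,\dots,0$. In both cases the weights on $\bigwedge^2U_\Cee$ are $0,\pm2$. This proves (b).

Since $f_1(1-f_1)=1+f_1$, the Weil operators are
$$\varphi_1(\sqrt{-1})=\tfrac18\prod_{j=1}^6(1+f_j)=f_1\tau,\qquad\varphi_i(\sqrt{-1})=f_1\quad(i>1).$$
By \eqref{split} and \eqref{nonsplit}, it follows that $\varphi_i(\sqrt{-1})x=f_1\bar x$ for every $i\geq 1$ and every $x\in V_{i,\R}\subseteq S_\Cee$, the bar now being complex conjugation. So (c) follows from Lemma~\ref{pol}.

We obtain a Hermitian VHS $\calV$, with $\calV_\R=\bigoplus_i\calV_i$ and $\calV_i$ attached to the half spin representation $V_{i,\R}$ of $G_{i,\R}$. For $i>1$, $\calV_i$ has types $(2,1)$ and $(1,2)$, so it is a Tate twist of a VHS of weight one. In the standard numbering for $D_6$, the only simple root which is nontrivial on $\varphi_1$ is $\alpha_6$, and $S^+$ has highest weight $\varpi_6=\frac12(1,\dots,1)$. Thus $\calV_1$ is the canonical VHS over $\mathrm{II}_6$.

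It remains to find the generic endomorphism algebra. The derivatives of the conjugates $\varphi'\in\calD$ span an ideal of $\Lie G_\R$. This ideal projects nontrivially to every simple factor, so it is all of $\Lie G_\R$. Hence, for each of the countably many proper algebraic $\Q$-subgroups of $G$, the $\varphi'$ which factor through it lie in a proper real analytic subset of the connected manifold $\calD$. Outside these subsets, the Hodge group is $\rho(G)$ and the algebra of Hodge endomorphisms is $\End_G(V)$. Now $V_\Cee$ is a sum of $d$ irreducible representations, pairwise nonisomorphic because different factors of $G_\Cee$ act nontrivially on them. So $\End_G(V)$ has dimension $d$. It contains $E_0$, and therefore equals $E_0$. Finally, $V$ is irreducible, since it is semisimple and $\End_G(V)$ is a field.
\end{proof}

\section{Rationality of the half spin representations in general}

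Both theorems are now proved. Friedman and Laza also give a rationality criterion for a larger family of groups \cite[Theorem 3.3, Corollary 3.4]{FL2}. We show here that it, too, follows from writing down one product in a Clifford algebra.

Let $E/E_0$ be any quadratic extension of fields of characteristic zero, with conjugation denoted by a bar, and let $n=2m$. Let $W$ have $E$-basis $w_1,\dots,w_{2n}$, and consider the forms
$$b(x,y)=\sum_{i=1}^n(x_iy_{n+i}+x_{n+i}y_i),\qquad\psi(x,y)=\sum_{r=1}^{2n}a_rx_r\bar y_r,$$
where $a_r\in E_0^*$ and $a_ia_{n+i}=\lambda$ does not depend on $i$. Put $D=a_1\cdots a_n$. Let $\widetilde G$ be the spin double cover of the $E_0$-group of elements of $\SO(W,b)$ which preserve $\psi$. The Clifford algebra, with relations $xy+yx=b(x,y)$, acts on $\bigwedge^\bullet W_1$, where $W_1=\operatorname{span}\{w_1,\dots,w_n\}$. Here $w_i$ acts by wedge product and $w_{n+i}$ by contraction. The even and odd parts of $\bigwedge^\bullet W_1$ are the half spin representations $S^+$ and $S^-$.

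\begin{proposition}[Friedman--Laza]
There is a conjugate linear operator $L$ on $\bigwedge^\bullet W_1$, preserving $S^\pm$ and commuting with $\widetilde G$, whose square on $\bigwedge^kW_1$ is $(-1)^mD$ if $k\equiv m\pmod 2$ and $(-1)^mD\lambda$ otherwise. Each of $S^\pm$ descends to $E_0$ if and only if the scalar by which $L^2$ acts on it is a norm from $E$.
\end{proposition}

\begin{proof}
We have $\psi(x,y)=b(x,Jy)$, where $J$ is conjugate linear with $Jw_i=a_iw_{n+i}$ and $Jw_{n+i}=a_{n+i}w_i$. So $\Lie\widetilde G$ is the centralizer of $J$ in $\mathfrak{so}(W,b)$. The Clifford element $X_{x,y}=\frac12(xy-yx)$ corresponds to the map $z\mapsto b(y,z)x-b(x,z)y$ in $\mathfrak{so}(W,b)$. Since $b(Jx,Jy)=\lambda\overline{b(x,y)}$, conjugation by $J$ takes $X_{x,y}$ to $\lambda^{-1}X_{Jx,Jy}$.

The vectors $v_i=w_i+a_iw_{n+i}$ anticommute and satisfy $v_i^2=a_i$, $v_iw_i=a_iw_{n+i}v_i$ and $v_iw_{n+i}=a_i^{-1}w_iv_i$. Hence $u=v_1\cdots v_n$ satisfies
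$$u^2=(-1)^mD,\qquad uw_iu^{-1}=-Jw_i,\qquad uw_{n+i}u^{-1}=-\lambda^{-1}Jw_{n+i}.$$
Let $c$ be conjugation of the coordinates in the monomial basis of $\bigwedge^\bullet W_1$, let $t$ be multiplication by $\lambda^{-\lfloor(k-m)/2\rfloor}$ on $\bigwedge^kW_1$, and put $L=utc$. Up to a scalar, $v_i$ inserts $w_i$ in a monomial or deletes it, so $u$ maps $\bigwedge^kW_1$ to $\bigwedge^{n-k}W_1$. Thus $L$ preserves $S^\pm$, and on $\bigwedge^kW_1$ we get $L^2=\lambda^{-\lfloor(k-m)/2\rfloor-\lfloor(m-k)/2\rfloor}u^2$, which is the stated value.

Let $x,y$ be basis vectors of $W$, of which $s\in\{0,1,2\}$ have index greater than $n$. The operator $xy$ commutes with $c$ and raises degrees by $2-2s$, so
$$L\,xy\,L^{-1}=\lambda^{s-1}u\,xy\,u^{-1}=\lambda^{-1}(Jx)(Jy).$$
Therefore conjugation by $L$ and conjugation by $J$ induce the same conjugate linear map of $\mathfrak{so}(W,b)$. So $L$ commutes with $\Lie\widetilde G$, and hence with the connected group $\widetilde G$.

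By Schur's lemma, the conjugate linear $\widetilde G$-endomorphisms of $S^\pm$ are the $\alpha L$ with $\alpha\in E$. The representation descends exactly when one of them is an involution, and $(\alpha L)^2=\alpha\bar\alpha L^2$.
\end{proof}

\begin{remark}
Up to signs, $uc$ is the Hodge $\star$-operator of \cite{FL2}. The correction $t$ and the map $xy\mapsto\lambda^{-1}(Jx)(Jy)$ also appear in \cite[\S3]{FL2}. The shortening comes from the factorization $u=v_1\cdots v_n$, which replaces the commutation formulas for $\star$.
\end{remark}

\begin{thebibliography}{FL13b}

\bibitem[Ber57]{Berger} M. Berger, \emph{Les espaces sym\'etriques noncompacts}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{74} (1957), 85--177.

\bibitem[BW35]{BW} R. Brauer and H. Weyl, \emph{Spinors in $n$ dimensions}, Amer. J. Math. \textbf{57} (1935), 425--449.

\bibitem[Del79]{Deligne} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 247--289.

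\bibitem[FL13a]{FL1} R. Friedman and R. Laza, \emph{Semialgebraic horizontal subvarieties of Calabi--Yau type}, Duke Math. J. \textbf{162} (2013), 2077--2148.

\bibitem[FL13b]{FL2} R. Friedman and R. Laza, \emph{On some Hermitian variations of Hodge structure of Calabi--Yau type with real multiplication}, arXiv:1301.2582.

\bibitem[FH91]{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Graduate Texts in Math. \textbf{129}, Springer, 1991.

\bibitem[GQ09]{GQ} S. Garibaldi and A. Qu\'eguiner-Mathieu, \emph{Pfister's theorem for orthogonal involutions of degree $12$}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1215--1222.

\bibitem[vG08]{vG} B. van Geemen, \emph{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math. J. \textbf{56} (2008), 375--399.

\bibitem[Gro94]{Gross} B. H. Gross, \emph{A remark on tube domains}, Math. Res. Lett. \textbf{1} (1994), 1--9.

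\bibitem[Hel78]{Helgason} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[QT19]{QT} A. Qu\'eguiner-Mathieu and J.-P. Tignol, \emph{Decomposability of orthogonal involutions in degree $12$}, arXiv:1911.01782.

\bibitem[Ser97]{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tao95]{Tao} D. Tao, \emph{The generalized even Clifford algebra}, J. Algebra \textbf{172} (1995), 184--204.

\end{thebibliography}

\end{document}
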